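# A short proof of the Chiose–Toma classification of non-Kählerian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiose and Toma separate hyperbolic from parabolic non-Kählerian surfaces by five criteria. Their proof rests on case-by-case classifications of positive currents and on three papers of Brunella. We prove the whole theorem without these results.

## 1. The theorem

Let $X$ be a connected compact non-Kählerian surface, with minimal model $X_{\min}$ and algebraic dimension $a(X)$. Following [CT, CT2], call $X$

- *parabolic* if $X_{\min}$ is an elliptic, Hopf or Enoki surface;
- *hyperbolic* if $X_{\min}$ is an Inoue, Inoue–Hirzebruch or intermediate Kato surface.

Positive currents have bidegree $(1,1)$, and $dd^c=i\partial\bar\partial$. A closed positive current is in $L^2_{-1}$ if its local potentials are in $W^{1,2}$. Let $\tau$ be a smooth form in the Bott–Chern class of a nonzero exact positive current. For an exact positive $T=\partial S$ in $L^2_{-1}$, put
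$$I(T)=\int_X\tau\wedge i\bar S\wedge S.$$

A *Green function* is a plurisubharmonic (psh) function $G<0$ on a connected $\mathbb Z$-covering $X'\to X$ with two properties. It is pluriharmonic off the preimage of a curve, and $G\circ g=kG$ for a deck generator $g$ and a constant $k\ne1$. Here, and in (C5) below, the curve may be empty or reducible.

With $\mathbb H$ the upper half-plane, the five criteria are:

- **(C1)** Every nonzero divisor has negative square.
- **(C2)** Every exact positive current is in $L^2_{-1}$.
- **(C3)** Every exact positive $T\in L^2_{-1}$ has $I(T)=0$.
- **(C4)** $X$ has a Green function.
- **(C5)** $a(X)=0$, and the complement of some curve has universal cover $\mathbb H\times\mathbb C$.

**Theorem** ([CT, Theorem 3.8]).

**(a)** *If $X$ is hyperbolic, it satisfies (C1)–(C4), and $X_{\min}$ satisfies (C5).*

**(b)** *If $X$ is parabolic, then (C1), (C2), (C4) and (C5) fail, and $I(T)>0$ for every nonzero exact positive $T\in L^2_{-1}$.*

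**(c)** *If (C1) fails, $X$ is parabolic. If (C4) or (C5) holds, $X$ is hyperbolic.*

This is the table of [CT], with part (c) expressing its three cells without question marks. Two entries of that table need care.

- The parabolic entry for (C3) must be read as in (b), which is what [CT, Proposition 3.7] proves. As §4 shows, (C3) fails on elliptic and diagonal Hopf surfaces, and holds vacuously on the other parabolic surfaces.
- Minimality is needed for (C5) in (a), since blown-up Inoue surfaces do not satisfy it [Br3].

### Previous work and what is new

For (a) and (b), [CT] combines its own analysis with the descriptions of positive currents by Harvey–Lawson [HL] and Toma [To]. For (c), it quotes Enoki [En] and Brunella [Br1, Br2, Br3].

A proof of the global spherical shell conjecture was recently announced [OA]; see Li's account of about seventy pages [Li]. That result would reduce (c) to (a) and (b), at the cost of weighted index theory on $X'$. We do not use it.

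Our contribution is the following set of replacements.

| Earlier ingredient | Replacement |
|---|---|
| Separate classifications of currents on the three hyperbolic classes [HL, To] | One Liouville argument (§3) |
| Analysis of currents on parabolic surfaces [CT, HL, To] | One integration by parts and two growth estimates (§4) |
| Green functions without poles [Br1] | Galois conjugation of periods (§5.1) |
| Green functions with poles [Br2] | Counting coordinates in a lattice (§5.2) |
| Compactifications of cylinder quotients [Br3] | Direct construction of a Green function (§6) |

Several ideas are borrowed. The explicit Green functions are those of [DO], and working in Kato normal forms follows [To]. Galois conjugation of flat bundles comes from Bogomolov's approach to the case $b_2=0$; see [BBK]. Writing curves in a diagonal basis is standard; see [Dl2]. The Poincaré current in §6 is from [Br3].

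We retain the general structure theory listed in §2, which also underlies the earlier proof. It includes the recognition theorem of [DOT], used in [Br3] and [Li] as well. That theorem builds on [En], so we do not claim an independent proof of Enoki's theorem.

## 2. Preliminaries

### Quoted facts

**(F1)** [BHPV, Ch. IV] The number $b_1(X)$ is odd, and holomorphic $1$-forms are closed. The intersection form is negative definite on real de Rham classes of type $(1,1)$. Exact real $(1,1)$-currents modulo $dd^c$-exact ones form a line.

**(F2)** [BHPV, Chs. IV, VI] Either $X$ is elliptic or $a(X)=0$. In the second case $X$ has finitely many irreducible curves, and
$$b_1=h^{0,1}=1,\qquad h^{1,0}=h^{0,2}=0,\qquad K^2=-b_2.$$
There is then a unique connected $\mathbb Z$-covering $X'$, given by a surjection $n:\pi_1(X)\to\mathbb Z$. We write $D'$ for the preimage of a curve $D$.

**(F3)** Let $X$ be minimal with $a(X)=0$. If $b_2=0$, then $X$ is a Hopf surface when it has a curve [Ko], and otherwise an Inoue surface, by the definition in [CT]. If $b_2>0$ and $X$ has $b_2$ rational curves, it is a Kato surface [DOT].

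**(F4)** The non-elliptic surfaces in these classes have the following models. Throughout, $0<|t|,|\alpha|,|\beta|<1$.

*Hopf surfaces* [Ko]. A finite étale cover is $(\mathbb C^2\setminus0)/\langle g\rangle$, where $g(z,w)$ is either $(\alpha z,\beta w)$ (diagonal) or $(t^m(z+cw^m),tw)$ with $c\neq0$, $m\ge1$. All curves come from the axes.

*Inoue surfaces* [In, Te]. These are quotients of $\mathbb H\times\mathbb C\ni(\zeta,\xi)$, and each deck transformation $\gamma$ multiplies $\operatorname{Im}\zeta$ by $k^{n(\gamma)}$, where $k\ne1$.

*Kato surfaces* [Dl1, Fa]. Let $D$ be the union of the rational curves. There is a "half" $U=\bigcup_{j\ge0}g^j(U_0)$ of $X'$, where $U_0\Subset X'$ is open and projects onto $X$. There is also a holomorphic map $\Phi$ from $U$ to a small neighbourhood $B$ of $0\in\mathbb C^2$ such that
$$\Phi g=f\Phi,\qquad \Phi^{-1}(E)=U\cap D',\qquad \Phi:U\setminus D'\xrightarrow{\ \sim\ }B\setminus E.$$
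Here $f$ and $E$ are as follows.

| Type | $f(z,w)$ | $E$ |
|---|---|---|
| Enoki | $(\lambda w^sz+P(w),\,tw)$ | $w=0$ |
| Intermediate | $(\lambda w^sz+P(w),\,w^k)$, $k\ge2$ | $w=0$ |
| Inoue–Hirzebruch | $(z^aw^b,\,z^cw^d)$ | $zw=0$ |

In the table, $\lambda\neq0$, $s\ge1$, and $P$ is a polynomial with $P(0)=0$. The exponent matrix $M\in GL_2(\mathbb Z)$ is nonnegative, and some power of it has positive entries. The only curve outside $D$ is $\{z=0\}$, in the Enoki case with $P=0$.

**(F5)** [El] A definite unimodular lattice of rank $b$ is diagonal if every characteristic vector $x$ has $|x^2|\ge b$.

We also use standard pluripotential theory [De], notably:

- *Skoda–El Mir:* a closed positive current off a curve, with locally finite mass near the curve, extends by zero to a closed current.
- A psh function extends across points, and across curves near which it is bounded above. Hence a psh function bounded above on $X\setminus D$ is constant. Also, psh functions on coverings of $X$ are pulled back from the corresponding coverings of $X_{\min}$.
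- *Liouville:* a subharmonic function on $\mathbb C$ or $\mathbb C^*$ that is at most $o(|\log|x||)$ at each end is constant.

### Three lemmas

A *potential* is a psh function $v\not\equiv-\infty$ on the universal cover of $X$ which deck transformations change by constants. Then $dd^cv$ is an exact positive current on $X$.

**Lemma 1.** *Every exact positive current has a potential. If $T,T'$ are nonzero exact positive currents, then $T-cT'=dd^c\varphi$ for some $c>0$ and some function $\varphi$ on $X$. If moreover $a(X)=0$, their potentials $v,v'$ live on $X'$ and are unique up to constants, and $v-cv'$ descends to $X$.*

*Proof.* The map $[d\rho]\mapsto[dd^c\rho]$ sends $H^1(X,\mathbb R)$ to the line in (F1). Its kernel consists of the real parts of holomorphic $1$-forms, so has even dimension. Since $b_1$ is odd, the map is onto, and potentials exist.

A nonzero positive current is never $dd^c$-exact, because psh functions on $X$ are constant. So the classes of $T$ and $T'$ lie on the same open half-line. The last assertion follows from $b_1=1$ and $h^{1,0}=0$. ∎

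Two primitives $S$ of $T$ differ by an antiholomorphic $1$-form. Thus every primitive is $i\bar\partial v$ for some potential $v$, and
$$I(T)=\int_X\tau\wedge dv\wedge d^cv.$$
Our arguments apply to every choice of $v$. We may also change $\tau$ within its class. Indeed, $-dd^c(dv\wedge d^cv)$ is locally the limit of $(dd^cv_\varepsilon)^2\geq0$, where $v_\varepsilon$ are mollifications. It has total mass zero, so it vanishes.

**Lemma 2.** *If $G$ is a Green function, then $u=-\log(-G)$ is a potential in $W^{1,2}_{\rm loc}$, and $dd^cu\neq0$.*

*Proof.* For smooth negative psh $G$ we have
$$dd^cu=du\wedge d^cu+|G|^{-1}dd^cG\ \ge\ du\wedge d^cu.$$
Apply this to local mollifications decreasing to $G$. The left sides have locally bounded mass, so $du\in L^2_{\rm loc}$. The inequality also gives $dd^cu\ne0$, since $G$ is nonconstant. ∎

Fix a smooth convex function $\eta$ on $\mathbb R$, constant near $-\infty$, with $\eta(x)=x$ for $x\ge0$.

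**Lemma 3.** *Let $T,R$ be closed positive currents and $D$ a curve. If $R$ is smooth off $D$ and $T$ has no mass on $D$, then*
$$0\le\int_{X\setminus D}T\wedge R\le[T]\cdot[R].$$

*Proof.* Write $R+\varepsilon[D]=\theta+dd^c\varphi$ with $\theta$ smooth. Then $\varphi$ is smooth off $D$ and tends to $-\infty$ along $D$. So $\eta(\varphi+j)$ is smooth on $X$. With $\eta_j=\eta'(\varphi+j)$ we have
$$\theta+dd^c\eta(\varphi+j)\ge\eta_jR+(1-\eta_j)\theta.$$
Integrate against $T$. Let $j\to\infty$, using $\eta_j\uparrow\mathbf 1_{X\setminus D}$, and then let $\varepsilon\to0$. ∎

Finally, suppose that $D=D_+-D_-$ has square zero, where $D_\pm\geq0$ have no common component. All three terms of $D_+^2+D_-^2-2D_+\cdot D_-$ are nonpositive, so $D_\pm^2=0$. By (F1),
$$\text{(C1) fails}\iff\text{some divisor }D>0\text{ is null-homologous over }\mathbb R.\tag{1}$$
An integration current is not in $L^2_{-1}$, since $d\log|w|\notin L^2$ near $w=0$. Hence **(C2) implies (C1)**.

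## 3. Hyperbolic surfaces: proof of (a)

In Steps 1 and 2, $X$ is minimal and $D$ is the union of its curves.

**Step 1.** *There are a Green function $G$ and a covering $p:\mathbb H\times\mathbb C\to X'\setminus D'$ with $G\circ p=-\operatorname{Im}\zeta$.*

For Inoue surfaces this is (F4).

In the intermediate case, put $q(\zeta,\xi)=(\xi,e^{i\zeta})$ and $G_0=\log|w|$. The map $f$ lifts through $q$ to
$$\tilde f(\zeta,\xi)=(k\zeta,\ \lambda e^{is\zeta}\xi+P(e^{i\zeta})).$$

In the Inoue–Hirzebruch case, $f$ lifts through $q(x_1,x_2)=(e^{ix_1},e^{ix_2})$ to $\tilde f=M$. By Perron–Frobenius, there are linear coordinates in which $\tilde f(\zeta,\xi)=(k\zeta,\pm\xi/k)$, with $k>1$ and $\zeta=\ell_1x_1+\ell_2x_2$, $\ell_i>0$. Put $G_0=\ell_1\log|z|+\ell_2\log|w|$.

In both cases $\tilde f$ is an automorphism of $\mathbb H\times\mathbb C$, and each of its orbits enters the subset $q^{-1}(B\setminus E)$. Define
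$$p=g^{-j}\Phi^{-1}q\tilde f^{\,j}\qquad(j\gg0).$$
This is an increasing union of coverings of the sets $g^{-j}(U\setminus D')$, hence a covering of $X'\setminus D'$. Since $G_0\circ f=kG_0$, the function $G_0\circ\Phi$ extends by $G\circ g=kG$ to the required Green function. This proves (C4) and (C5).

**Step 2.** *Put $u=-\log(-G)$. Every potential $v$ is a Lipschitz function of $u$ off $D'$.*

By Lemma 1 we may assume that $v-u$ descends to $X$. Then $v_+=\max(v,u)$ is a potential. Apply Lemma 3 to $T=\mathbf 1_{X\setminus D}\,dd^cv_+$ and the exact current $R=dd^cu$. We obtain $T\wedge R=0$ off $D$.

On $\mathbb H\times\mathbb C$, with $y=\operatorname{Im}\zeta$, we have $u=-\log y$ and $R=i\,d\zeta\wedge d\bar\zeta/(4y^2)$. Thus $\partial_\xi\partial_{\bar\xi}v_+=0$. Since $v_+\ge-\log y$, the mollifications of $v_+$ are harmonic and bounded below on each line $\{\zeta\}\times\mathbb C$. Therefore $v_+$ is independent of $\xi$. As $v\le v_+$, Liouville's theorem shows that $v$ is also independent of $\xi$.

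The group $\pi_1(X\setminus D)$ acts on $\mathbb H$ by maps $\zeta\mapsto k^{n(\gamma)}\zeta+b_\gamma$, with $b_\gamma$ real. The translations among them form a group $\Lambda\subset\mathbb R$ with $k\Lambda=\Lambda$. So $\Lambda$ is zero or dense.

If $\Lambda=0$, the action is generated by one dilation, with real centre $\zeta_0$. Then $\arg(\zeta-\zeta_0)$ is a bounded nonconstant psh function on $X\setminus D$, which is impossible.

Hence $\Lambda$ is dense. Being upper semicontinuous and $\Lambda$-invariant, $v$ depends only on $y$. It is therefore a convex function of $y$. So $v=h(u)$ with $h$ locally Lipschitz. Since $h(x)-x$ is periodic, $h$ is Lipschitz.

**Step 3.** The Green function and the identity $v=h(u)$ pull back to any blow-up. Lemma 2 then gives $v\in W^{1,2}_{\rm loc}$, which proves (C2) and hence (C1).

The positive current $dv\wedge d^cv$ has $L^1$ coefficients. Off a curve it is locally the pull-back of a $2$-form on $\mathbb H$, so it is closed there. By Skoda–El Mir it is closed on $X$. Since $\tau$ is exact, $I(dd^cv)=0$. This proves (C3). ∎

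## 4. Parabolic surfaces: proof of (b)

On an Enoki surface, $w\circ\Phi$ extends to $X'$ by the rule $w\circ g=tw$, and its zero divisor descends to a null-homologous divisor. Curves on Hopf surfaces and fibres of elliptic surfaces also have square zero. These divisors pull back to blow-ups, so (C1) and (C2) fail.

For the assertion about $I$, we may pass to the finite cover in (F4).

### Elliptic and diagonal Hopf surfaces

We shall choose $\tau\ge0$ with $\tau^2=0$. Let $v\in W^{1,2}_{\rm loc}$ be a potential of $T\ne0$. After scaling, Lemma 1 gives $v=\rho+\varphi$, where $\rho$ is a smooth potential of $\tau$ and $\varphi\in W^{1,2}(X)$. Since $\int\tau\wedge d\varphi\wedge d^c\rho=-\int\varphi\,\tau^2=0$,
$$I(T)=\int_X\tau\wedge d\rho\wedge d^c\rho+\int_X\tau\wedge d\varphi\wedge d^c\varphi.$$
Both integrands are nonnegative. It suffices to show that the first is not identically zero.

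In the diagonal Hopf case, put $x=\log|z|/\log|\alpha|^{-1}$ and $y=\log|w|/\log|\beta|^{-1}$. The function $y+\eta(x-y)$ is a smooth potential. Take $\tau$ to be its $dd^c$. By uniqueness, $\rho$ is this function up to a constant, and
$$\tau\wedge d\rho\wedge d^c\rho=\eta''(x-y)\,dx\wedge d^cx\wedge dy\wedge d^cy\not\equiv0.$$

For an elliptic fibration $\phi:X\to Y$, take $\tau=\phi^*\omega$ with $\omega$ an area form. It is exact by (F1). Suppose the first integrand vanishes. Then $\rho$ is constant along the smooth fibres, so over the regular values $d^c\rho=\phi^*\vartheta$ with $d\vartheta=\omega$.

Let $V$ be a small disc about a critical value. Choose a holomorphic disc $\Delta\subset X$ mapping properly onto $V$, say with degree $m$. Then
$$m\int_{\partial V}\vartheta=\int_\Delta\tau=m\int_V\omega.$$
Stokes' theorem on the complement of these discs gives $\int_Y\omega=0$, a contradiction.

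### Enoki and non-diagonal Hopf surfaces

We show that every potential is a multiple of $\log|w|$ plus a constant. Thus no nonzero exact positive current lies in $L^2_{-1}$. We may assume that $X$ is minimal and, by Lemma 1, that $\varphi=v-\log|w|$ is $g$-invariant.

In the Enoki case, $f$ is an automorphism of $\mathbb C\times\mathbb C^*$ whose orbits tend to $0$. So $g^{-j}\Phi^{-1}f^j$, for $j\gg0$, identifies $\mathbb C\times\mathbb C^*$ with $X'\setminus D'$. The function $v$ decreases under $g$, so it is bounded above on $U$. For fixed $w$,
$$f^j(z,w)=f^j(0,w)+\big(\lambda^jw^{sj}t^{sj(j-1)/2}z,\ 0\big).$$
The orbit therefore reaches $B$ in $O(\sqrt{\log|z|})$ steps, and $v(z,w)\le O(\sqrt{\log|z|})$ as $z\to\infty$. By Liouville, $v$ is independent of $z$. Then $\varphi$ is subharmonic on the compact curve $\mathbb C^*/t^{\mathbb Z}$, hence constant.

In the Hopf case put $\xi=z/w^m$, so that $g(\xi,w)=(\xi+c,tw)$. If $|t|\le|w|\le1$, the orbit reaches $\{|z|,|w|\le1\}$, where $v$ is bounded above, in $O(\log(2+|\xi|))$ steps. By invariance, on all of $\mathbb C\times\mathbb C^*$,
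$$\varphi(\xi,w)\le C\log\big(2+|\xi|+|\log|w||\big).$$
Apply Liouville first in $w\in\mathbb C^*$, and then in $\xi\in\mathbb C/c\mathbb Z\cong\mathbb C^*$. It shows that $\varphi$ is constant.

### Failure of (C4) and (C5)

If $X$ is elliptic, then $a(X)\neq0$. A Green function would be constant along the smooth fibres, by Liouville. With $\tau=\phi^*\omega$, the nonzero current of Lemma 2 would then have $I=0$, which we have excluded.

Otherwise the models show that $\mathbb C^2$ covers the complement of all curves in $X_{\min}$. Remove the discrete preimage of the blown-up points. This leaves a simply connected domain $W$ and a local biholomorphism $W\to X$ avoiding all curves. Negative psh functions on $W$ are constant. But (C4) or (C5) would give a nonconstant one, namely the lift of $G$ or of $-\operatorname{Im}\zeta$. ∎

## 5. Proof of (c) for (C1) and (C4)

Green functions descend to $X_{\min}$. So does the condition in (1), since nonzero exceptional divisors have negative square. We may therefore assume that $X$ is minimal. The elliptic case and the case $b_2=0$ follow from (b) and (F3). Assume from now on that $a(X)=0$ and $b_2>0$.

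It suffices to prove the following.

> If (C1) fails or (C4) holds, then $X$ has $b_2$ rational curves.

Indeed, $X$ is then a Kato surface by (F3), and (a) and (b) decide whether it is parabolic or hyperbolic.

An irreducible curve with $K\cdot C<0$ would have $C^2<0$ by (F1), and would be a $(-1)$-curve by adjunction. So for every line bundle $L$,
$$K\cdot L<0\ \Longrightarrow\ H^0(L)=0.\tag{2}$$

Note also that if (C1) fails, §5.2 applies without any Green function. When treating (C4), we may thus assume (C1).

### 5.1. A Green function must have poles

**Proposition 4.** *If (C1) holds, no Green function on $X$ is pluriharmonic.*

*Proof.* Let $L_\lambda$ be the flat line bundle whose sections are the functions on $X'$ with $h\circ g=\lambda h$. Every meromorphic section $h$ is constant. Indeed, if $h\not\equiv0$, its divisor has square zero and so vanishes by (C1). Then $dh/h$ is a holomorphic $1$-form on $X$, hence zero.

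Since $K^2<0$, (2) gives $H^0(K\otimes L_\lambda)=0$ for all $\lambda$. Riemann–Roch and Serre duality now give
$$H^1(L_\lambda)=0\qquad(\lambda\ne1).$$

Suppose that $G=\operatorname{Im}F$ with $F$ holomorphic on the universal cover. Then
$$F\circ\gamma=k^{n(\gamma)}F+b_\gamma,\qquad b_\gamma\in\mathbb R.$$
Apply any field automorphism $\sigma$ of $\mathbb C$ to this affine representation. The resulting flat affine bundle has a holomorphic section, because $H^1(L_{\sigma(k)})=0$. That is, there is a holomorphic function $F_\sigma$ with
$$F_\sigma\circ\gamma=\sigma(k)^{n(\gamma)}F_\sigma+\sigma(b_\gamma).$$

The form $dF\wedge dF_\sigma$ is a section of $K\otimes L_{k\sigma(k)}$, so it vanishes. Hence $dF_\sigma/dF$ is a meromorphic section of $L_{\sigma(k)/k}$, and so is a constant $c_\sigma$. It follows that $\sigma(b_\gamma)=c_\sigma b_\gamma$ for $\gamma\in\ker n$. The ratios of the nonzero periods of $dF$ on $X'$ are thus fixed by every $\sigma$. They are therefore rational.

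The map $G:X'\to(-\infty,0)$ is proper, because it is continuous and $G\circ g=kG$. Let $\Sigma$ be a component of a regular level set. As $\Sigma$ is compact, the periods of $dF$ on it form a finitely generated group, which must lie in $c\mathbb Z$ for some $c>0$. So $\operatorname{Re}F:\Sigma\to\mathbb R/c\mathbb Z$ is a submersion whose fibres are compact complex curves. This gives uncountably many curves on $X$, contradicting (F2). ∎

### 5.2. Counting curves

We first recall why $H^2(X,\mathbb Z)/\text{torsion}$ is diagonal; this is usually deduced from Donaldson's theorem. Only countably many line bundles have sections, while $\operatorname{Pic}^0(X)$ is uncountable. Any $L$ can therefore be twisted by $\operatorname{Pic}^0$ so that $h^0(L)=h^2(L)=0$. Hence
$$(K-2L)^2+b_2=8\chi(L)\le0.$$
Every integral class is a Chern class, since $h^{0,2}=0$. So (F5) applies. As $K$ is characteristic and $K^2=-b_2$, we can choose the basis so that
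$$e_l\cdot e_m=-\delta_{lm},\qquad K=\sum_l e_l.$$
A divisor $C>0$ with class $\sum x_le_l$ then satisfies
$$2\chi(\mathcal O_C)=-C\cdot(C+K)=\sum_l x_l(x_l+1),\tag{3}$$
and each summand is nonnegative.

**Lemma 5.** *Let $A$ be an effective real divisor whose class has $\nu$ nonzero coordinates. Suppose that some divisor $C>0$ supported in $A$ has $\chi(\mathcal O_C)=0$. Then $X$ has at least $b_2-\nu-1$ rational curves.*

*Proof.* We sort the indices $l$ into three types.

*Type 1: some component of $A$ has a positive $l$-th coordinate.* An irreducible curve has $\chi(\mathcal O)\le1$. By (3), it has at most one positive coordinate, and is rational if it has one. So there are no more such indices than rational curves.

*Type 2: no component has a positive $l$-th coordinate, but some component has a negative one.* Then $A$ has a negative $l$-th coordinate. There are at most $\nu$ such indices.

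*Type 3: $e_l$ is orthogonal to all components of $A$.* We show that there is at most one such index. By (3), all coordinates of $C$ are $0$ or $-1$. Hence $K+C=\sum_{m\in Z}e_m$, where the set $Z$ contains all indices of type 3.

Let $l$ be of type 3. By (2), $H^2(\mathcal O(-C))=H^0(K+C)^*=0$, so $H^1(\mathcal O_X)\to H^1(\mathcal O_C)$ is onto. A line bundle $L$ of class $e_l$ has degree zero on each component of $C$. By the exponential sequence, we can twist it so that $L|_C\cong\mathcal O_C$.

By (2), $H^0(L)=0$. The sequence
$$0\to L(-C)\to L\to\mathcal O_C\to0$$
then gives $H^0(L(-C))=0$ and $H^1(L(-C))\ne0$. But $\chi(L(-C))=\chi(L)-\chi(\mathcal O_C)=0$. Therefore $H^0(K+C-L)=H^2(L(-C))^*\neq0$. Now (2) yields
$$0\le K\cdot(K+C-L)=1-|Z|.$$
So $|Z|\le1$. ∎

We apply the lemma on the covers $X_N=X'/\langle g^N\rangle$. They are minimal and non-Kählerian, with $a(X_N)=0$ and $b_2(X_N)=Nb_2$. If $X$ has $r$ rational curves, then $X_N$ has at most $Nr$.

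It suffices to find divisors $A_N$ on $X_N$ as in Lemma 5, with $\nu$ bounded independently of $N$. For then $Nr\ge Nb_2-O(1)$, and so $r\ge b_2$.

**Suppose (C1) fails.** Take both $A_N$ and $C$ to be the pull-back of the divisor in (1). Then $\nu=0$ and $\chi(\mathcal O_C)=0$.

**Suppose (C1) and (C4) hold.** Choose $g$ so that $k<1$. By the support theorem for closed positive currents, $A=dd^cG$ is an effective real divisor on $X'$. It is nonzero by Proposition 4.

Since $g^*A=kA$, no nontrivial power of $g$ preserves an irreducible component of $A$. Each component thus maps with degree one onto a curve of $X$, and is compact. So
$$A=\sum_{j\in\mathbb Z}k^jg^j(A_0)$$
for a compact effective real divisor $A_0$. Let $A^+$ be the sum over $j\ge0$, and let $A_N$ be its push-forward to $X_N$. The series converges, and the preimage of $\operatorname{supp}A_N$ is $\operatorname{supp}A$.

*The number $\nu$ is bounded.* Choose a smooth function $\psi$ on $X'$, equal to $1$ near the end approached by positive powers of $g$, and to $0$ near the other end. Then $Q=A^+-dd^c(\psi G)$ is closed and compactly supported. Since $k<1$, the function $\psi G$ is integrable for a metric pulled back from $X$. So the push-forward of $Q$ to $X_N$ is cohomologous to $A_N$.

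The class of $Q$ in $H^2_c(X',\mathbb R)=H_2(X',\mathbb R)$ is a real combination of finitely many integral cycles $\beta_i$. For large $N$, a neighbourhood of these cycles embeds in $X_N$. The image of $\beta_i$ then has square $\beta_i^2$, and so has at most $|\beta_i^2|$ nonzero coordinates. Thus $\nu\le\sum_i|\beta_i^2|$.

*The divisor $C$ exists.* Let $C$ be a connected component of the reduced support of $A_N$. By (3), $\chi(\mathcal O_C)=1-h^1(\mathcal O_C)\ge0$. Suppose it is nonzero. Then $H^1(C,\mathbb Z)\subset H^1(\mathcal O_C)=0$, so $C$ lifts isomorphically to a connected component of $\operatorname{supp}A$.

The part $A_C$ of $A$ on this component satisfies $A_C^2=A_C\cdot A=0$, because $A$ is exact. By (F1), its image in $X_N$ is null-homologous, and hence so is its image in $X$. But (C1) makes the classes of the curves of $X$ linearly independent over $\mathbb Q$, hence over $\mathbb R$. This contradiction shows that $\chi(\mathcal O_C)=0$. ∎

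## 6. Proof of (c) for (C5)

Let $a(X)=0$ and $X\setminus D=(\mathbb H\times\mathbb C)/\Gamma$. After blowing up points of $D$, we may assume that $D$ has normal crossings. By §5, it suffices to construct a Green function.

By (b), $X$ is not parabolic, so (C1) holds by §5. Thus $D$ is negative definite and contracts to normal points, by Grauert's criterion [BHPV, III.2]. By Levi's extension theorem, meromorphic functions on $X\setminus D$ extend to $X$. They are therefore constant.

By Liouville, every $\gamma\in\Gamma$ has the form
$$\gamma(\zeta,\xi)=(\hat\gamma(\zeta),\ a_\gamma(\zeta)\xi+b_\gamma(\zeta)).$$
The maps $\hat\gamma$ form a subgroup $\hat\Gamma\subset PSL_2(\mathbb R)$. It is not discrete, since otherwise the Riemann surface $\mathbb H/\hat\Gamma$ would supply a nonconstant meromorphic function on $X\setminus D$.

**The group $\hat\Gamma$ is not dense.** The Poincaré form $\Omega=-dd^c\log\operatorname{Im}\zeta$ descends to $X\setminus D$. By the Schwarz lemma, it is dominated near $D$ by a multiple of the Poincaré metric of a punctured bidisc. It thus has finite mass, and extends by zero to a closed positive current.

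Lemma 3 gives $[\Omega]^2\ge0$, so $\Omega$ is exact by (F1). Its potential lifts to $\mathbb H\times\mathbb C$ as
$$v=-\log\operatorname{Im}\zeta+\operatorname{Re}h,$$
with $h$ holomorphic. Since $v\circ\gamma-v$ is constant,
$$h\circ\gamma=h+\log\hat\gamma'(\zeta)+c_\gamma,\qquad c_\gamma\in\mathbb C.\tag{4}$$

Suppose that $\hat\Gamma$ is dense. If $h_\xi\equiv0$, then $dv$ is a nonzero $PSL_2(\mathbb R)$-invariant $1$-form on $\mathbb H$, which is impossible.

So $h_\xi\not\equiv0$. By (4), the meromorphic function $(1/h_\xi)_\xi=-h_{\xi\xi}/h_\xi^2$ is $\Gamma$-invariant, hence constant. On a general line $\{\zeta\}\times\mathbb C$, the function $1/h_\xi$ is thus affine and has no zero. Therefore $h_\xi$ depends only on $\zeta$. Its zero set in $\mathbb H$ is closed, discrete and $\hat\Gamma$-invariant, hence empty. So $(\zeta,h)$ are global coordinates.

In these coordinates, translations of $h$ commute with $\Gamma$, so the constants $c_\gamma$ cancel in commutators. By (4), $[\gamma_1,\gamma_2]$ is close to the identity whenever $\hat\gamma_1$ and $\hat\gamma_2$ are. Being a deck transformation, it then equals the identity. By density, all elements of $PSL_2(\mathbb R)$ near the identity commute. This is false.

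**Conclusion.** The closure of $\hat\Gamma$ has dimension one or two. So $\hat\Gamma$ preserves a point of $\mathbb H$, a geodesic, or a boundary point. In the first two cases, after conjugation, $|(\zeta-i)/(\zeta+i)|$ or $|\arg\zeta-\pi/2|$ would be a bounded nonconstant psh function on $X\setminus D$. We may therefore assume that $\hat\Gamma$ fixes $\infty$.

Then $G=-\operatorname{Im}\zeta$ satisfies $G\circ\gamma=\kappa(\gamma)G$ for a character $\kappa:\Gamma\to\mathbb R_{>0}$. This character is nontrivial, since $G$ cannot descend to $X\setminus D$. In the exact sequence
$$H^1(X,\mathbb R)\to H^1(X\setminus D,\mathbb R)\to H_2(D,\mathbb R)\to H^2(X,\mathbb R),$$
the last map is injective by (C1). Hence $\kappa(\gamma)=k^{n(\gamma)}$ for some $k\neq1$.

Thus $G$ descends to $X'\setminus D'$ and extends across $D'$ as a psh function. The extension is negative by the maximum principle, so it is a Green function. This completes the proof of the Theorem. ∎
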